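\documentclass[a4paper,UKenglish]{lipics-v2021}
\newcommand{\WP}{\mathrm{WP}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\up}{\mathord{\uparrow}}
\nolinenumbers

\title{Hyperbolic groups with an indexed word problem are virtually free}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Theory of computation~Formal languages and automata theory}
\keywords{Indexed languages, Waves, Word problem, Hyperbolic groups}

\begin{document}
\maketitle

\begin{abstract}
The groups whose word problem is context-free are exactly the virtually free ones. A question going back to Gilman and Shapiro asks whether indexed grammars capture any further group. Their work answers it for a restricted class of deterministic nested stack automata. In this work, using a description of indexed derivations in terms of waves, we settle the question for all hyperbolic groups, with no restriction on the grammar. More precisely, in every hyperbolic group that is not virtually free, we construct a sequence of trivial words of which an indexed subset of the word problem can contain only finitely many. As a consequence, the word problem of a closed surface group of genus at least two is not indexed, and neither is that of any group containing one.
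\end{abstract}

\section{Introduction}

The word problem of a finitely generated group is the language of the words that represent its identity. For the smallest classes of languages, the corresponding groups are well understood. The word problem is regular iff the group is finite~\cite{Ani71}, and it is context-free iff the group is virtually free, \emph{i.e.} has a free subgroup of finite index~\cite{MS83,Dun85}.

Indexed languages~\cite{Aho68} are a natural next step. They are the languages of nested stack automata, and they include the ET0L and tree-adjoining languages. Gilman and Shapiro~\cite{GS98} studied whether a group that is not virtually free can have an indexed word problem. The expected answer is negative.

Several works have approached this question. In~\cite{GS98}, a negative answer is obtained for accessible groups, provided that the automaton is deterministic and has limited erasing. In~\cite{BEEGL25}, the word problem of $\mathbb Z$ is shown to lie outside the subclass EDT0L. Much attention has gone to $\mathbb Z^2$, because of its link with the language MIX; we refer to~\cite{Sal15,Yuy26} for that line of work. Hyperbolic groups are the other basic test, as they are geometrically the closest to free groups. Some of them are ruled out because their subgroup membership problem is undecidable~\cite{Rip82}, whereas an indexed word problem would make it decidable. Hyperbolic $3$-manifold groups do not have a multiple context-free word problem~\cite{GKS18}, but that proof rests on semilinearity, which indexed languages do not satisfy. To our knowledge, the question was open even for the closed surface of genus two.

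The difficulty is that indexed grammars are well suited to negative curvature. A large circle in a hyperbolic tiling arises by iterating a substitution, and a stack can count the iterations. Fratani, Maurras and Reynier~\cite{FMR22} describe indexed derivations by \emph{waves}, each of which links a pushed symbol to the places where its copies are popped. They determinize automata on waves of length two by treating a wave as one unit, described by a bounded summary. We use their notion of wave, with unbounded length. For a word problem, a wave is summarized by a bounded tuple of group elements, and waves of the same type can exchange their summaries. Replacement arguments of a related kind underlie~\cite{MS83} and the copying theorems of~\cite{ES76}.

In this paper, we prove that a hyperbolic group has an indexed word problem iff it is virtually free. We construct loops that are almost circles, with small random variations of the radius. In a derivation of such a loop, we select a wave whose summary is large, but much smaller than the loop. Exchanging summaries between larger and larger loops gives an identity in a group acting on a real tree. The geometry of the loops then shows that this identity cannot hold. The passage to a tree, and the analysis of its arc stabilizers, follow Paulin~\cite{Pau91}. We do not settle the question for arbitrary groups.

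Section~\ref{sec:groups} recalls what we need about groups, and Section~\ref{sec:waves} introduces waves and their summaries. The loops are built in Section~\ref{sec:loops}. The main result is proved in Section~\ref{sec:main}, and its consequences are given in Section~\ref{sec:applications}. Two technical proofs are given in full in the Appendix.

\section{Words and groups}
\label{sec:groups}

\paragraph*{Word problems}
Let $G$ be a group with a finite generating set $\Sigma$ closed under inverses. The \emph{value} of a word over $\Sigma$ is the element of $G$ that it represents, and $\WP(G)$ is the set of words of value $1$. Indexed languages are closed under inverse morphisms~\cite{Aho68}. Hence having an indexed word problem does not depend on $\Sigma$, and passes to finitely generated subgroups.

\paragraph*{Hyperbolic groups}
We write $d$ for the distance in the Cayley graph, $|g|=d(1,g)$, and $[x,y]$ for a geodesic from $x$ to $y$. The Gromov product is
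$$(x|y)_z=\tfrac12\bigl(d(z,x)+d(z,y)-d(x,y)\bigr),$$
and we omit $z$ when $z=1$. The group is \emph{hyperbolic} if its geodesic triangles are uniformly thin. From now on $G$ is hyperbolic, and constants hidden in $O(\cdot)$ depend only on data fixed once and for all. We use the following standard facts~\cite{BH99,DK18,GH90}.

\begin{description}
\item[(H1)] If $t\le (x|y)_z$, the points at distance $t$ from $z$ on $[z,x]$ and $[z,y]$ are at distance $O(1)$. Any four points satisfy
$$d(x,y)+d(z,w)\le\max\{d(x,z)+d(y,w),\ d(x,w)+d(y,z)\}+O(1).$$
\item[(H2)] The boundary $\partial G$ is compact and has a metric $d_\infty(\xi,\xi')=e^{-\kappa(\xi|\xi')+O(1)}$, for some $\kappa>0$. A ball of radius $2r$ contains $O(1)$ points of any $r$-separated set. If $y,y'$ are within $O(1)$ of geodesic rays from $1$ to $\xi,\xi'$, then
$$(y|y')=\min\{|y|,|y'|,(\xi|\xi')\}+O(1).$$
\item[(H3)] For a non-principal ultrafilter $\omega$, the ultralimit of the pointed spaces $(G,d/n,1)$ is a real tree. Ultralimits of geodesics are geodesics.
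\end{description}

We also rely on two deeper results.

\begin{theorem}[\cite{BK05}]\label{thm:plane}
If a hyperbolic group is not virtually free, then the hyperbolic plane embeds quasi-isometrically in its Cayley graph.
\end{theorem}

Such an embedding induces a quasisymmetric embedding of the boundary circle~\cite[Chapter~5]{BS07}. It therefore gives a continuous injection $\Lambda:\mathbb R/\mathbb Z\to\partial G$ such that
\begin{equation}\label{eq:turning}
\operatorname{diam}\Lambda([\theta,\theta'])=O\bigl(d_\infty(\Lambda(\theta),\Lambda(\theta'))\bigr)
\quad\text{whenever }0\le\theta'-\theta\le\tfrac12 .
\end{equation}

\begin{theorem}[\cite{RW19}, and \cite{Sel09} for torsion-free groups]\label{thm:noether}
Hyperbolic groups are equationally Noetherian. That is, every subset $E$ of a free group $F$ of finite rank has a finite subset $E_0$ such that every morphism $F\to G$ that is trivial on $E_0$ is trivial on $E$.
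\end{theorem}

\section{Indexed grammars and waves}
\label{sec:waves}

An \emph{indexed grammar} has a finite set $V$ of non-terminals, each occurrence of which carries a stack. We write $A^\sigma$ for $A$ with stack $\sigma$, and derivations start from the axiom with the empty stack. We use the usual normal form, with four kinds of productions:
\begin{itemize}
\item \emph{copy:} $A\to BC$ rewrites $A^\sigma$ into $B^\sigma C^\sigma$;
\item \emph{push:} $A\to B^f$ rewrites $A^\sigma$ into $B^{f\sigma}$;
\item \emph{pop:} $A^f\to B$ rewrites $A^{f\sigma}$ into $B^\sigma$;
\item \emph{terminal:} $A\to a$, with $a\in\Sigma\cup\{\epsilon\}$, rewrites $A^\sigma$ into $a$.
\end{itemize}
The nodes of a derivation tree are labelled by the symbols $A^\sigma$. A word $\alpha$ over $\Sigma\cup V$ is an \emph{$A$-form} if it can be derived from $A$ with the empty stack, all its non-terminals having the empty stack. In this case, for every $\sigma$, the symbol $A^\sigma$ derives $\alpha$ with $\sigma$ attached to each non-terminal.

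\begin{definition}
Let $x$ be a node labelled $A^\sigma$. Its \emph{scope} is the set of its descendants, $x$ included, that are reached without meeting a stack shorter than $\sigma$. Its \emph{feet} are the nodes of the scope that have stack $\sigma$ and apply a pop production. The \emph{wave} of $x$ consists of $x$ and its feet. Its \emph{shape} $\alpha(x)$ is the word over $\Sigma\cup V$ obtained by cutting the subtree of $x$ at the feet. Its \emph{type} is the pair formed by $A$ and the set of non-terminals of $\alpha(x)$.
\end{definition}

The derivation of the shape never reads $\sigma$, so $\alpha(x)$ is an $A$-form.

\begin{example}
Consider the productions $S\to A^g$, $A\to A^f$, $A\to BB$, $B^f\to C$, $C\to BB$, $B^g\to D$ and $D\to a$. In a derivation that pushes $f$ exactly $j\ge1$ times, the node $A^{fg}$ has $2^j$ feet, all labelled $B^{fg}$. Thus shapes are unbounded, although there are finitely many types.
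\end{example}

\paragraph*{Summaries}
We fix a grammar whose language is contained in $\WP(G)$, and consider only complete derivation trees from its axiom. We write $\val(x)$ for the value of the word derived from the node $x$.

\begin{lemma}\label{lem:replace}
Let $x$ be labelled $A^\sigma$ and let $\alpha$ be an $A$-form. Replace each non-terminal $B$ of $\alpha$ by a terminal word derived from $B^\sigma$. The resulting word has value $\val(x)$.
\end{lemma}
\begin{proof}
This word is derived from $A^\sigma$, so it can replace the factor derived from $x$. The whole word has value $1$ both before and after the replacement.
\end{proof}

Taking $\alpha=A$ shows that nodes with the same label have the same value. The \emph{summary} of the wave of $x$ is the following tuple. For each non-terminal $B$ of $\alpha(x)$, it contains the common value $X_B$ of the feet labelled $B^\sigma$. It also contains $X_\circ=\val(x)^{-1}$, where $\circ$ is a new symbol. This last element is the value of the rest of the word, read cyclically. Lemma~\ref{lem:replace} immediately gives the exchange property.

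\begin{lemma}\label{lem:exchange}
Let $x$ and $x'$ be nodes, possibly of different trees, whose waves have the same type. Then the word $\alpha(x)\circ$ evaluates to $1$ under the summary of $x'$.
\end{lemma}

\paragraph*{Growth of summaries}
Let $\|x\|$ be the largest length of the value of a foot of $x$, and $0$ if $x$ has no foot.

\begin{lemma}\label{lem:growth}
There is a constant $k$ such that $|\val(y)|\le k(\|x\|+1)$ whenever $y$ is in the scope of $x$ and has the same stack as $x$.
\end{lemma}
\begin{proof}
For each $A\in V$ and $W\subseteq V$, fix an $A$-form over $\Sigma\cup W$ if there is one. Let $k$ bound the lengths of these finitely many words. The feet of $y$ are feet of $x$. Apply Lemma~\ref{lem:replace} at $y$, with the form fixed for the type of $y$.
\end{proof}

\section{Loops without long chains}
\label{sec:loops}

Assume that $G$ is not virtually free, and fix $\Lambda$ as in~\eqref{eq:turning}. A \emph{loop} is a closed edge path in the Cayley graph. Each of its edges is given a non-negative \emph{width}, the total width being $1$. An \emph{arc} is a subpath, taken cyclically. It is \emph{short} if its width is at most $1/2$.

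For a large integer $n$, we put $R=n^2$ and $I=\lfloor\frac12\log_2\log_2 n\rfloor$. The next definition describes a long succession of pieces of a loop that repeat a few values and almost touch one another.

\begin{definition}
An \emph{$\eta$-chain} is a sequence of vertices $x_1,y_1,\dots,x_{n^3},y_{n^3}$ such that:
\begin{enumerate}
\item the elements $x_l^{-1}y_l$ take at most $I$ values, all of length between $10\eta n$ and $n^{3/2}$;
\item $d(y_l,x_{l+1})\le\eta n$ for all $l<n^3$;
\item $d(y_l,y_{l'})\ge5\eta n$ for all $l\ne l'$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:loops}
For every large $n$, there is a loop with the following properties.
\begin{description}
\item[(L1)] Every vertex $y$ satisfies $|y|=R+O(\sqrt n)$.
\item[(L2)] If $y,y'$ are the ends of a short arc, any two vertices of this arc are at distance at most $d(y,y')+O(\sqrt n)$.
\item[(L3)] If $y_0,\dots,y_q$ are vertices with $d(y_l,y_{l+1})\le e$ for all $l<q$, then $d(y_0,y_q)\le e+O(\sqrt n+\log q)$.
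\item[(L4)] Every edge has width at most $1/8$. The ends of an arc of width between $1/4$ and $1/2$ are at distance $2R-O(\sqrt n)$.
\item[(L5)] The loop has no $2^{-i}$-chain with $1\le i\le I$.
\end{description}
\end{proposition}

\paragraph*{Construction}
For $i\ge1$, let
$$\eta_i=2^{-i},\qquad D_i=n^{\eta_i},\qquad r_i=e^{-\kappa(R-\eta_i n)}.$$
For $i\le I$, choose a maximal $r_i$-separated subset $N_i$ of $\partial G$. Draw independent variables $U_{i,a}$, for $a\in N_i$, uniformly in $[0,D_i]$. Define
$$m_i(\xi)=\max_{a\in N_i}\Bigl(U_{i,a}-\frac{D_i}{r_i}\,d_\infty(\xi,a)\Bigr),
\qquad m=\sum_{i=1}^{I}m_i .$$
Each $m_i$ is $(D_i/r_i)$-Lipschitz and takes its values in $[-D_i,D_i]$. Hence $m$ is continuous, and $|m|\le2\sqrt n$ for large $n$.

Let $P(\theta)$ be the vertex at distance $\lfloor R+m(\Lambda(\theta))\rfloor$ from $1$ on a geodesic ray towards $\Lambda(\theta)$. Subdivide $\mathbb R/\mathbb Z$ with mesh at most $1/8$, so finely that consecutive points $P(\theta)$ are at distance $O(1)$. Join them by non-empty paths of length $O(1)$. Each such path gives the width of its subdivision interval to its last edge, and width $0$ to its other edges.

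Every vertex $y$ of this loop thus has a parameter $\theta$ and a \emph{direction} $\xi=\Lambda(\theta)$. It is within $O(1)$ of a ray towards $\xi$, and
\begin{equation}\label{eq:radius}
|y|=R+m(\xi)+O(1).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:loops}]
Property (L1) follows from~\eqref{eq:radius}. By (H2), vertices $y,y'$ with directions $\xi,\xi'$ satisfy
\begin{equation}\label{eq:distance}
d(y,y')=2\max\{0,\,R-(\xi|\xi')\}+O(\sqrt n).
\end{equation}
Then (L2) follows from~\eqref{eq:turning}, and (L3) from the triangle inequality for $d_\infty$. For (L4), compactness and the injectivity of $\Lambda$ give $(\xi|\xi')=O(1)$ for the ends of the arc. These four properties hold for every outcome of the draw. In Appendix~\ref{app:chains}, we show that (L5) holds with probability tending to $1$.
\end{proof}

We fix such a loop for every large $n$, and denote its label by $w_n$. Thus $w_n\in\WP(G)$.

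\paragraph*{Ancestors}
For a vertex $y$ and $0\le t\le R/2$, let $y\up t$ be the point at distance $t$ from $y$ on $[y,1]$. By (L1) and (H1), any two vertices $y,y'$ satisfy the following.
\begin{description}
\item[(A1)] For $t\le d(y,y')/2$, the point at distance $t$ from $y$ on $[y,y']$ is within $O(\sqrt n)$ of $y\up t$.
\item[(A2)] If $d(y,y')\le2t+e$ with $e\ge0$, then $d(y\up t,y'\up t)\le e+O(\sqrt n)$.
\end{description}
In other words, a chord rises towards $1$ along its first half and falls back along its second half.

\section{Indexed subsets of the word problem}
\label{sec:main}

\begin{theorem}\label{thm:main}
Let $G$ be a hyperbolic group that is not virtually free. Every indexed language contained in $\WP(G)$ contains $w_n$ for only finitely many $n$.
\end{theorem}

Towards a contradiction, we fix a grammar as in Section~\ref{sec:waves} that generates $w_n$ for infinitely many $n$. We choose a derivation tree for each of these words.

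\paragraph*{Introduction to the proof}
We select in each tree a wave whose summary has length of order $n$. The large pieces of this wave are called tiles. By Lemma~\ref{lem:exchange}, the shape found in one loop still closes up when its tiles are replaced by those of a much larger loop. In the limit, this is a closed path in a tree, so it has to retrace itself.

Each tile rises and then falls. The fall of one tile can cancel with the rise of the next only if the two are close on the loop. By (L5), only polynomially many consecutive tiles are close in this way. This is too few to move the higher parts of the tiles apart, and it will follow that the path cannot retrace itself anywhere else.

\paragraph*{Construction}
Every node of the tree of $w_n$ determines an arc of the loop. The \emph{arcs of the wave} of $x$ are the arcs of its feet, together with the complement of the arc of $x$. Their values are the elements of the summary.

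\begin{lemma}\label{lem:choice}
For large $n$, the tree of $w_n$ has a wave whose arcs are all short, and whose summary consists of elements of length $O(n)$, one of them of length greater than $n$.
\end{lemma}
\begin{proof}
The nodes whose arc has width greater than $1/2$ form a path from the root. Let $z$ be its last node. By (L4), $z$ does not apply a terminal production. Push and pop productions preserve the arc, so $z$ applies a copy production. Both its children have short arcs, and one of them, say $z'$, has width greater than $1/4$. Hence $|\val(z')|=2R-O(\sqrt n)$.

Let $r$ be the height of the stack of $z$. For $0\le j\le r$, let $x_j$ be the first node on the path to $z$ from which the height never drops below $j$ until $z$. Then $x_0$ is the root, $x_j$ has a stack of height $j$, and $z$ is in its scope.

The child of a foot of $x_{j+1}$ is in the scope of $x_j$ and has the same stack as $x_j$. By Lemma~\ref{lem:growth}, $\|x_{j+1}\|\le k(\|x_j\|+1)$. Moreover $\|x_0\|=0$, and the same lemma applied to $z'$ gives $\|x_r\|>n$. For the first $j$ with $\|x_j\|>n$, we get $\|x_j\|\le k(n+1)$, and also $|\val(x_j)|=O(n)$.

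No foot of $x_j$ is equal to $z$ or is an ancestor of $z$. So its arc either lies in the arc of a child of $z$, or has no edge in common with the arc of $z$. In both cases it is short. The complement of the arc of $x_j$ is short too.
\end{proof}

Let $\alpha_n$ be the shape of this wave, and $(X_B(n))_B$ its summary. Fix a non-principal ultrafilter $\omega$ on the set of the integers $n$ under consideration. \emph{Almost all} refers to $\omega$. From now on, $o(n)$ denotes a quantity bounded in absolute value by $\varepsilon_n n$, where $\lim_\omega\varepsilon_n=0$ and $\varepsilon_n$ does not depend on the place in the loop. We will impose finitely many conditions on $n$, each true for almost all $n$.

The type of the wave is the same for almost all $n$. For each index $B$ of the summary, including $\circ$, let
$$h_B=\lim_\omega \frac{|X_B(n)|}{2n}.$$
These limits are finite and not all zero. Let $t_1<\dots<t_q$ be their distinct positive values, and put $t_0=0$. A \emph{tile} is an arc of the wave whose index $B$ satisfies $h_B>0$. A \emph{gap} is the arc, possibly empty, between two cyclically consecutive tiles.

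Suppose $h_B=t_j$. Take a geodesic word for $X_B(n)$. Cut it at distances $\lfloor t_1n\rfloor,\dots,\lfloor t_jn\rfloor$ from its beginning, and at distances $\lfloor t_1n\rfloor,\dots,\lfloor t_{j-1}n\rfloor$ from its end. This gives $j$ \emph{rises}, of levels $1,\dots,j$, followed by $j$ \emph{falls}, of levels $j,\dots,1$. Rises and falls are called \emph{slopes}. We regard each slope as a sequence indexed by $n$, so there are finitely many of them.

By (A1), for a tile going from $y$ to $y'$, the rise of level $i$ stays within $o(n)$ of the geodesic from $y\up t_{i-1}n$ to $y\up t_in$. Likewise, the fall of level $i$ stays within $o(n)$ of the geodesic from $y'\up t_in$ to $y'\up t_{i-1}n$.

Let $\Gamma$ be the subgroup of the ultrapower $G^\omega$ generated by $\Sigma$, the sequences $X_B$ and the slopes. Lemma~\ref{lem:exchange} gives, for almost all $n$,
\begin{equation}\label{eq:identity}
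\text{the word }\alpha_n\circ\text{ evaluates to }1\text{ in }\Gamma .
\end{equation}
Apply Theorem~\ref{thm:noether} to the set of all relations between the generators of $\Gamma$. Each relation holds in almost all coordinates. Hence, for almost all $n$, taking the $n$-th coordinate of each generator defines a morphism
$$v_n:\Gamma\to G.$$

The generators of $\Gamma$ have length $O(n)$, so $\Gamma$ acts by isometries on the real tree $\mathcal T$ given by (H3). Let $p$ be the base point of $\mathcal T$, and $\Gamma_0$ its stabilizer. A slope of level $i$ moves $p$ by $t_i-t_{i-1}$. The generators in $\Sigma$, and the $X_B$ with $h_B=0$, belong to $\Gamma_0$. In particular, the part of $\alpha_n\circ$ that describes a gap evaluates to an element of $\Gamma_0$, whose image under $v_n$ is the value of the gap.

\begin{definition}
Let $s,s'$ be slopes and $u\in\Gamma_0$. We say that $u$ \emph{folds} between $s$ and $s'$ if the segments $[p,s^{-1}p]$ and $[p,us'p]$ have a common initial segment of positive length. A gap \emph{folds} if its element of $\Gamma_0$ folds between the two adjacent slopes.
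\end{definition}

\paragraph*{Proof of correctness}
Folding is a property of the limit. The next lemma transfers it to the $n$-th loop. Its point is that the estimates hold simultaneously for all $u$, since the elements we apply it to depend on $n$. It is proved in Appendix~\ref{app:transfer}.

\begin{lemma}\label{lem:transfer}
There is $\tau>0$, smaller than every $t_i-t_{i-1}$, such that the following holds for almost all $n$ and every $u\in\Gamma_0$ that folds between slopes $s$ and $s'$. Draw the word of $s$ so that it ends at a vertex $y$ of the Cayley graph, and the word of $s'$ so that it starts at $y'=y\,v_n(u)$. Let $b$ be the point of the first path at distance $\tau n$ from $y$, and $b'$ the point of the second at distance $\tau n$ from $y'$. Then
\begin{align}
d(b,b')&=d(y,y')+o(n),\label{eq:parallel}\\
\max\{d(y,b'),d(y',b)\}&\ge d(y,y')+\tau n-o(n).\label{eq:aligned}
\end{align}
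\end{lemma}

\begin{lemma}\label{lem:gap}
A gap that folds is short, and its ends are at distance $o(n)$.
\end{lemma}
\begin{proof}
Let $y,y'$ be its ends. The points $b,b'$ of Lemma~\ref{lem:transfer} are within $o(n)$ of $y\up\tau n$ and $y'\up\tau n$. The four-point inequality for $y,b',y',1$, together with (L1), gives
$$d(y,b')\le\max\{d(y,y')-\tau n,\ \tau n\}+o(n).$$
The same bound holds for $d(y',b)$. Comparing with~\eqref{eq:aligned} yields $d(y,y')=o(n)$.

If the gap were not short, its complement would be a short arc with the same ends. This arc contains a tile, whose ends are at distance at least $2t_1n-o(n)$. This contradicts (L2).
\end{proof}

A \emph{run} is a sequence of distinct consecutive tiles separated by gaps that fold.

\begin{lemma}\label{lem:run}
A run has fewer than $n^3$ tiles, and the arc that it spans is short. Moreover, some gap does not fold.
\end{lemma}
\begin{proof}
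Fix $i$ with $10\cdot2^{-i}<t_1$. Tiles take at most $|V|+1\le I$ values, of length between $2t_1n-o(n)$ and $O(n)$. The last vertices of two distinct tiles cut the loop into two arcs, each of which contains a tile. One of these arcs is short, so by (L2) the two vertices are at distance at least $2t_1n-o(n)$. By Lemma~\ref{lem:gap}, a run of $n^3$ tiles would therefore give a $2^{-i}$-chain, contrary to (L5).

Consider the arc spanned by a run, possibly followed by one more gap that folds. It is a union of at most $2n^3$ short arcs, each with ends at distance $O(n)$. By (L2) and (L3), any two of its vertices are at distance $O(n)$. An arc that is not short contains a subarc of width between $1/4$ and $1/2$, so (L4) shows that our arc is short. In particular it is not the whole loop, and some gap does not fold.
\end{proof}

We now replace each tile of $\alpha_n\circ$ by its slopes. This turns~\eqref{eq:identity} into a cyclic identity
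\begin{equation}\label{eq:word}
s_1u_1s_2u_2\cdots s_ru_r=1
\end{equation}
in $\Gamma$, where the $s_l$ are slopes and the $u_l\in\Gamma_0$ are called \emph{joints}. Joints inside a tile are trivial, and the other joints come from gaps. A joint is of one of three kinds, which also determines its \emph{level} $j$:
\begin{itemize}
\item a \emph{valley} lies between a fall and a rise, both of level $j+1$;
\item a \emph{peak} lies between a rise and a fall, both of level $j$;
\item a \emph{ledge} lies between two rises, or two falls, of levels $j$ and $j+1$.
\end{itemize}
The joints of level $0$ are exactly the gaps.

We simplify~\eqref{eq:word} as follows. Suppose that $u$ is a valley of level $j-1$ between $s$ and $s'$, and that $sus'$ fixes $p$. Then we merge $sus'$ and the two neighbouring joints, which have level $j$, into a single joint of level $j$. Such a valley $u$ necessarily folds. Hence the gap that does not fold, and its two adjacent slopes, are never removed. This also ensures that the two neighbouring joints are distinct.

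We repeat the operation as long as possible. By induction, a joint of level $j\ge1$ has absorbed only slopes of level at most $j$ and gaps that fold.

\begin{lemma}\label{lem:joint}
In the simplified word, no peak and no ledge folds.
\end{lemma}
\begin{proof}
Let $u$ be a peak or a ledge, of level $j\ge1$. Let $T$ and $T'$ be the tiles containing the slopes before and after $u$. The tiles from $T$ to $T'$ form a run.

We first show that $|v_n(u)|=o(n)$. This is clear if $u$ is one of the original trivial joints. Otherwise $u$ has absorbed the end of $T$ and the beginning of $T'$. Let $y$ be the last vertex of $T$, and $y'$ the first vertex of $T'$. No slope of level $j+1$ has been absorbed, so the joint starts within $o(n)$ of $y\up t_jn$ and ends within $o(n)$ of $y'\up t_jn$. Between $y$ and $y'$, the loop consists of gaps that fold and of fewer than $n^3$ tiles, each with ends at distance at most $2t_jn+o(n)$. By (L3), $d(y,y')\le2t_jn+o(n)$. Then (A2) gives $|v_n(u)|=o(n)$.

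Suppose now that $u$ folds. By~\eqref{eq:parallel}, the points $b,b'$ of Lemma~\ref{lem:transfer} satisfy $d(b,b')=o(n)$.

If $u$ is a ledge, the distances from $1$ to these two points are $R-(t_j-\tau)n+o(n)$ and $R-(t_j+\tau)n+o(n)$, in some order. They differ by $2\tau n+o(n)$, a contradiction.

If $u$ is a peak, let $y_0$ be the first vertex of $T$, and $y_1$ the last vertex of $T'$. The points $b,b'$ are within $o(n)$ of $y_0\up(t_j-\tau)n$ and $y_1\up(t_j-\tau)n$. Hence
$$d(y_0,y_1)\le2(t_j-\tau)n+o(n).$$
By Lemma~\ref{lem:run}, the arc from $y_0$ to $y_1$ is short. It contains $T$, which has a slope of level $j$, so the ends of $T$ are at distance at least $2t_jn-o(n)$. This contradicts (L2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose an $n$ for which all the preceding conclusions hold. The simplified word contains a rise and a fall, hence a peak. We read it starting just after a peak.

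As joints fix $p$, this word describes a path in $\mathcal T$ with one segment of positive length for each slope. The path is closed, by~\eqref{eq:word}. By Lemma~\ref{lem:joint}, it can backtrack only at valleys. At a valley, the two adjacent segments have the same length. Their overlap is strictly shorter than this length, since otherwise one more simplification would be possible.

Delete these overlaps. A slope meets a valley at one end at most, so every segment keeps a positive length. We obtain a closed path made of finitely many non-trivial segments, with no backtracking between consecutive ones. In a real tree, such a path is a geodesic of positive length and cannot be closed. This contradiction proves the theorem.
\end{proof}

\section{Applications to word problems}
\label{sec:applications}

\begin{theorem}\label{thm:characterization}
For a hyperbolic group $G$, the following are equivalent:
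\begin{itemize}
\item $\WP(G)$ is indexed;
\item $\WP(G)$ is context-free;
\item $G$ is virtually free.
\end{itemize}
\end{theorem}
\begin{proof}
Virtually free groups have a context-free word problem~\cite{MS83}, and context-free languages are indexed. The remaining implication is Theorem~\ref{thm:main}, since $\WP(G)$ contains every $w_n$.
\end{proof}

As the property passes to finitely generated subgroups, we also obtain an obstruction for groups that are not hyperbolic.

\begin{corollary}
If a finitely generated group has an indexed word problem, then all its hyperbolic subgroups are virtually free. In particular, it does not contain the fundamental group of a closed negatively curved manifold of dimension at least two, such as a closed orientable surface of genus at least two.
\end{corollary}

\section{Conclusion}

The main perspective is the question of Gilman and Shapiro for arbitrary finitely generated groups. The lemmas of Section~\ref{sec:waves} hold in every group. Hyperbolicity is used to build the loops, and to turn the exchange of summaries into a cancellation in a tree. Relatively hyperbolic groups are a natural next case.

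Another perspective concerns the higher levels of the hierarchy in which indexed languages form level two. We do not know whether the word problem of a surface group belongs to one of them.

\appendix

\section{Proof of property (L5)}
\label{app:chains}

We use a first-moment argument. Fix $i\le I$ and write $\eta=\eta_i$. All estimates below are uniform in $i$ and hold for large $n$. The choice of $I$ gives
$$\eta n\ge\frac{n}{\sqrt{\log_2 n}},\qquad D_i\ge2^{\sqrt{\log_2 n}},\qquad D_{i+1}=\sqrt{D_i},\qquad \sum_{i<j\le I}D_j\le2D_{i+1}.$$
In particular, $\sqrt n$ is negligible compared with $\eta n$.

\paragraph*{Candidates}
Let $y,x$ be vertices of the loop with directions $\xi,\xi'$, and suppose $d(y,x)\le\eta n$. By~\eqref{eq:distance}, $(\xi|\xi')\ge R-\eta n/2-O(\sqrt n)$, so $d_\infty(\xi,\xi')\le r_i/n$. For $j\le i$ we have $r_j\ge r_i$, hence $|m_j(\xi)-m_j(\xi')|\le D_j/n$. For $j>i$ we use $|m_j|\le D_j$. With~\eqref{eq:radius}, this gives
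\begin{equation}\label{eq:depth}
\bigl|\,|x|-|y|\,\bigr|=O(D_{i+1}).
\end{equation}

Call an element of $G$ \emph{admissible} if it is a vertex of the loop for at least one outcome of the draw. A \emph{candidate} is a sequence $x_1,y_1,\dots,x_{n^3},y_{n^3}$ of admissible elements that satisfies the three conditions on $\eta$-chains, and satisfies~\eqref{eq:depth} for every pair $(y_l,x_{l+1})$. The set of candidates does not depend on the draw, and every $\eta$-chain is a candidate.

\paragraph*{Number of candidates}
There are $e^{O(n^2)}$ choices for $x_1$, and $e^{O(In^{3/2})}$ choices for the set of values. Suppose that $y_l$ is known. The next value $X=x_{l+1}^{-1}y_{l+1}$ can be chosen in at most $I$ ways. We claim that $x=x_{l+1}$ then has $O(D_{i+1})$ possibilities.

Let $\ell=\lceil\eta n\rceil$, and let $z$ be the prefix of length $\ell$ of a fixed geodesic word for $X$. Both $x$ and $xX$ are admissible, so
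$$(1|xX)_x\ge5\eta n-O(\sqrt n)\ge\ell .$$
By (H1), $xz$ is within $O(1)$ of the point of $[1,x]$ at distance $|x|-\ell$ from $1$. Moreover,
$$(x|y_l)\ge|x|-d(x,y_l)\ge|x|-\ell .$$
So $xz$ is also within $O(1)$ of the point of $[1,y_l]$ at distance $|x|-\ell$ from $1$. For each value of $|x|$, this leaves $O(1)$ possibilities for $xz$, and hence for $x$. The claim follows from~\eqref{eq:depth}.

Thus, for a constant $C$, there are at most $e^{O(n^2)}(CID_{i+1})^{n^3}$ candidates.

\paragraph*{Probability of a candidate}
For each admissible $y$, fix a direction $\xi_y$ that it has in some outcome. Suppose that, in the actual outcome, $y$ is a vertex with direction $\xi$. By (H2), $(\xi|\xi_y)\ge R-O(\sqrt n)$. Hence $d_\infty(\xi,\xi_y)\le r_I/n$, and $|m(\xi)-m(\xi_y)|\le1$. By~\eqref{eq:radius},
\begin{equation}\label{eq:event}
m(\xi_y)=|y|-R+O(1).
\end{equation}

Condition on all the variables $U_{j,a}$ with $j\ne i$. Then~\eqref{eq:event} requires $m_i(\xi_y)$ to lie in a given interval of length $O(1)$. Since $m_i\ge-D_i$, the maximum defining $m_i(\xi_y)$ involves only the points $a\in N_i$ within $2r_i$ of $\xi_y$. There are $O(1)$ such points, by (H2). Each of the corresponding terms lies in the given interval with probability $O(1/D_i)$. So~\eqref{eq:event} has conditional probability $O(1/D_i)$.

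For $l\ne l'$, we have $d(y_l,y_{l'})\ge5\eta n$. By (H2), $(\xi_{y_l}|\xi_{y_{l'}})\le R-2\eta n$, so these two directions are more than $4r_i$ apart. The events~\eqref{eq:event} for $y_1,\dots,y_{n^3}$ therefore involve disjoint sets of variables $U_{i,a}$, and are conditionally independent. A given candidate lies on the loop with probability at most $(C'/D_i)^{n^3}$, for a constant $C'$.

Summing over the candidates and over $i$, the probability that (L5) fails is at most
$$I\,e^{O(n^2)}\bigl(CC'I/\sqrt{D_I}\bigr)^{n^3},$$
which tends to $0$. \qed

\section{Proof of Lemma~\ref{lem:transfer}}
\label{app:transfer}

We use two further standard facts about hyperbolic groups~\cite{BH99,GH90,Pau91}.
\begin{description}
\item[(H4)] Suppose that $g$ moves both ends of a geodesic $\beta$ by at most $e$. Then there is a \emph{shift} $\ell$, with $|\ell|\le e+O(1)$, such that $d(g\beta(t),\beta(t+\ell))=O(1)$ whenever $\beta(t)$ is at distance at least $4e+O(1)$ from both ends. If moreover $|\ell|$ exceeds a constant $\ell_0$ and such points exist, then $g$ is loxodromic, and every geodesic line joining its two fixed points passes within $O(1)$ of these points.
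\item[(H5)] If $g$ fixes both endpoints of a geodesic line $\gamma$, there is $\ell$ such that $d(g\gamma(t),\gamma(t+\ell))=O(1)$ for all $t$.
\end{description}
Note also that the number of elements of $G$ moving a given point by at most a given constant is bounded independently of the point.

Fix a slope $s'$, and let $\beta_n$ be the geodesic that starts at $1$ and reads its word. Let $S$ be the group of the elements of $\Gamma_0$ that fix a non-trivial initial segment of $[p,s'p]$.

\begin{claim}\label{claim:axis}
There are $\tau_0>0$ and, for almost all $n$, a geodesic $\gamma_n$ with the following property. For every $a\in S$ there is a real $\ell$, equal to $0$ when $a=1$, such that
$$d\bigl(v_n(a)\beta_n(t),\gamma_n(t+\ell)\bigr)=o(n)\qquad\text{for all }t\in[0,\tau_0n].$$
The error term is uniform in $a$.
\end{claim}
\begin{proof}
If $S$ is finite, its elements fix a common initial segment, of length $\tau_0$ say. We take $\gamma_n=\beta_n$ and $\ell=0$.

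Assume that $S$ is infinite. Each $a\in S$ fixes an initial segment of some length $\tau_a>0$. By (H4), for almost all $n$, the element $v_n(a)$ shifts $\beta_n$ by some $\ell_n(a)$, up to an error $O(1)$. This is valid on $[0,\tau_an]$ except near the ends. Both the shift and the excluded parts are negligible compared with $n$, for each fixed $a$.

Suppose that every $a\in S$ satisfies $|\ell_n(a)|\le\ell_0$ for almost all $n$. Then any finitely many elements of $S$ move a common point of $\beta_n$ by $O(1)$, for almost all $n$. This bounds the size of $S$, a contradiction. So some $c\in S$ satisfies $|\ell_n(c)|>\ell_0$ for almost all $n$. By (H4), $v_n(c)$ is loxodromic. A geodesic line $\gamma_n$ joining its fixed points can be parametrized so that
\begin{equation}\label{eq:axis}
d(\beta_n(t),\gamma_n(t))=o(n)\qquad\text{for all }t\in[0,\tau_cn].
\end{equation}

We now use Paulin's commutator argument. Let $a\in S$. In a commutator of two elements of $S$, the four shifts cancel. Hence, for every fixed $M$ and almost all $n$, the images of the commutators $ac^ja^{-1}c^{-j}$, for $0\le j\le M$, all move a common point of $\beta_n$ by $O(1)$. This bound depends neither on $a$ nor on $M$. We can therefore choose $M$, depending only on $G$ and $\Sigma$, so that two of these commutators are equal in $\Gamma$. Then $a$ commutes with $c^j$ for some $1\le j\le M$. Thus every element of $S$ commutes with $c^{M!}$ in $\Gamma$.

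Since $v_n$ is a morphism, every element of $v_n(S)$ commutes with the loxodromic element $v_n(c)^{M!}$. It therefore fixes both endpoints of $\gamma_n$. The claim follows from (H5) and~\eqref{eq:axis}, with $\tau_0=\tau_c$.
\end{proof}

Now fix a slope $s$ as well, and suppose that some $u_0\in\Gamma_0$ folds between $s$ and $s'$. The elements that fold between $s$ and $s'$ are exactly those of $u_0S$. Choose $\tau\le\tau_0$ smaller than the overlap of $[p,s^{-1}p]$ and $[p,u_0s'p]$. There are finitely many pairs of slopes, so one $\tau$, smaller than every $t_i-t_{i-1}$, works for all of them.

By left invariance we may assume $y=1$. Put $\gamma'=v_n(u_0)\gamma_n$. By the choice of $u_0$ and Claim~\ref{claim:axis} with $a=1$, the points $y$ and $b$ are within $o(n)$ of $\gamma'(0)$ and $\gamma'(\tau n)$. For $u=u_0a$, the same claim shows that $y'$ and $b'$ are within $o(n)$ of $\gamma'(\ell)$ and $\gamma'(\ell+\tau n)$.

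Hence $d(y,y')$ and $d(b,b')$ are both equal to $|\ell|+o(n)$, which is~\eqref{eq:parallel}. If $\ell\ge0$, then $d(y,b')=|\ell|+\tau n+o(n)$. If $\ell\le0$, the same holds for $d(y',b)$. This proves~\eqref{eq:aligned}. \qed

\end{document}
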